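# Kaluza–Klein Reduction in Constructive Holography

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the light front holographic map for the $k$-local collective fields of a free matrix theory, for all $d\ge3$ and $k\ge2$. The extra coordinates form a single sphere, the space of closed $k$-gons of unit perimeter in $\mathbb R^{d-1}$, which replaces the product of three spheres proposed earlier. We find the weighted Laplacian on this space that determines the bulk spectrum, and we solve the harmonic expansion completely, including fields of mixed symmetry. Every bulk component is expressed exactly in terms of one single trace primary. A special case proves the descendant conjecture of de Mello Koch and Van Zyl. The map, the expansion and the dictionary extend to spinning constituents, and so to free $\mathcal N=4$ super Yang–Mills theory.

## 1 Introduction

Loops in the gravitational dual of a gauge theory are counted by $1/N$ [1]. Collective field theory [2] makes this counting manifest by using invariant variables, and Das and Jevicki [3] proposed that these variables are the bulk fields.

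For the free vector model the proposal was realized in [4], by mapping the equal $x^+$ bilocal to higher spin fields in light cone gauge. The boundary values of these fields were analysed in [5]. Reconstruction formulas for the bilocal in $d=3$ were recently given in [6].

A free $N\times N$ matrix field has an invariant $\mathrm{Tr}(\phi(x_1)\cdots\phi(x_k))$ for every $k$. Following work in $d=3$ [7], de Mello Koch and Van Zyl [8] gave the holographic map for these fields in general $d$. Using computer algebra, they matched the conformal generators to Metsaev's AdS generators [10]. They proposed that the remaining $(d-1)k-d$ coordinates form $S^{k-1}\times S^{(d-2)(k-2)}\times S^{d-3}$, and that a harmonic expansion on this space produces the bulk fields. They found the modes for $d=4$, $k=2$, and conjectured that the boundary values are descendants of a definite level. For $d=4$, $k=3$ they wrote down the mode equations of one multiplet.

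In later work with Roy [9], the AdS mass operator was identified with a Casimir of $SO((k-1)(d-2))$ and eigenfunctions were constructed. That paper also found $k$ vectors on which the bulk spin acts linearly. Diagonalizing the mass operator fixes the fall off at the boundary. It does not by itself separate the bulk fields, because an eigenspace is in general shared by infinitely many multiplets.

Our goal is to complete the reduction for every $k$ and $d$. We obtain the following results.

1. The internal space is a single sphere with the metric and weight (3.2). The conformal Casimir is given by its Laplacian through (3.3).
2. The functions (4.8) are a complete set of modes. They fall into mutually orthogonal multiplets, one for each primary.
3. The bulk field multiplying each mode is given at every $Z$ by (5.2) and (5.3). This proves the conjecture of [8] and extends it to all $k$, $d$ and Lorentz representations.
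4. The map, the modes and the dictionary extend to free fermions and gauge fields.

Several ingredients are borrowed. Free field primaries are harmonics on phase space in $d=2,3,4$ [12] (see also [13]), and their orthogonality on phase space underlies conformal truncation [14]. Four dimensional massless phase space has simplex and sphere coordinates [15] and the topology of a sphere [16]. The polynomial description of primaries comes from [17]. On the gravity side, Metsaev obtained the Bessel indices of fields of arbitrary symmetry [10,11], and we recover them from the collective field.

Section 2 gives an analytic matching of the generators. Section 3 determines the internal geometry, Section 4 constructs the modes, and Section 5 derives the dictionary. Spinning constituents are treated in Section 6, and we conclude in Section 7. The norms of the modes are computed in Appendix A.

## 2 Conformal Generators

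In this section we show that the map of [8] is unitary and matches all generators, for any $k$ and $d$. We write

$$m=d-2,\qquad h=\frac{d-2}{2},\qquad f=(k-1)(d-2).$$

The indices $a,b$ run over the $m$ transverse directions, $I,J$ run over these and $Z$, and $i$ labels the $k$ fields.

Denote a null momentum by $p=(p^+,\vec p,\varepsilon)$, with $\varepsilon=\vec p^{\,2}/2p^+$ and $p\cdot x=p^+x^-+\vec p\cdot\vec x-\varepsilon x^+$. The positive frequency part of the field and the basic invariant are

$$\phi^{(+)}(x)=\int\frac{dp^+d^mp}{p^+}\,e^{ip\cdot x}a(p),\qquad T=N^{-k/2}\,\mathrm{Tr}\big(a(p_1)\cdots a(p_k)\big).\tag{2.1}$$

As in [8], we keep the part of the collective fluctuation $\eta_k$ with all $p_i^+>0$. It is $\eta_k=\psi/\prod_ip_i^+$, where

$$\psi(x^+,p_i^+,\vec x_i)=\int\prod_id^mp_i\;e^{i\sum_i(\vec p_i\cdot\vec x_i-\varepsilon_ix^+)}\,T.\tag{2.2}$$

The conformal algebra acts on $\psi$ as on a $k$ particle wave function.

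At $X^+=0$, Metsaev's generators [10] are the translations $\partial^+,\partial^a$ together with

$$\begin{aligned}
J^{+a}&=-X^a\partial^+,\qquad J^{+-}=-X^-\partial^+,\qquad K^+=-\tfrac12X^IX^I\partial^+,\\
D&=X^-\partial^++X^I\partial^I+\tfrac{d-1}{2},\qquad J^{ab}=X^a\partial^b-X^b\partial^a+M^{ab},\\
K^a&=-\tfrac12X^IX^I\partial^a+X^aD+M^{aJ}X^J,\\
P^-&=-\frac{1}{2\partial^+}\Big(\partial^I\partial^I-\frac{A}{Z^2}\Big),\\
J^{-a}&=X^-\partial^a-X^aP^-+\frac1{\partial^+}\Big(M^{aJ}\partial^J-\frac{[M^{Za},A]}{2Z}\Big),\\
K^-&=-\tfrac12X^IX^IP^-+X^-D+\frac1{\partial^+}\Big(X^I\partial^JM^{IJ}-\frac{X^a}{2Z}[M^{Za},A]+B\Big).
\end{aligned}\tag{2.3}$$

Here $X^Z=Z$, and $M^{IJ},A,B$ act only on spin variables. With our Fourier convention, $\partial^+=iP^+$ and $X^-\partial^+=-P^+\partial_{P^+}$. The generators for one boundary field are obtained by deleting $Z,M,A,B$ and replacing $\frac{d-1}2$ by $h$. Generators at other values of $x^+$ follow by evolution with $P^-$.

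The coordinate map of [8] is $X^+=x^+$ and

$$p_i^+=w_iP^+,\qquad \vec x_i=\vec X+\frac{Z\vec\beta_i}{\sqrt{w_i}},\qquad \sum_iw_i=\sum_i\vec\beta_i^{\,2}=1,\qquad\sum_i\sqrt{w_i}\,\vec\beta_i=0.\tag{2.4}$$

At fixed $w$, the point $\beta$ lies on a unit sphere $S^{f-1}$. The bulk field of [8], multiplied by $P^+$ to suit our convention, is

$$\Psi=Z^{(f-1)/2}\prod_iw_i^{-h}\;\psi.\tag{2.5}$$

The relation $\sqrt{w_i}\,\vec x_i=\sqrt{w_i}\,\vec X+Z\vec\beta_i$ is an orthogonal splitting $\mathbb R^{km}=\mathbb R^m\oplus\mathbb R^f$, with $Z$ the radius in $\mathbb R^f$. Consequently

$$\int\prod_i\frac{dp_i^+d^mx_i}{p_i^+}|\psi|^2=\int\frac{dP^+}{P^+}d^mX\,dZ\,d\sigma\,|\Psi|^2,\qquad d\sigma=\prod_iw_i^{h-1}\,d^{k-1}w\,d\Omega(\beta),\tag{2.6}$$

so the map is unitary.

We claim that the generators act on $\Psi$ as in (2.3), with

$$\begin{gathered}
M^{IJ}=\sum_i\Big(e_i^I\frac{\partial}{\partial e_i^J}-e_i^J\frac{\partial}{\partial e_i^I}\Big),\qquad e_i=\Big(\sqrt{w_i}\,\vec\beta_i,\ \frac{\vec\beta_i^{\,2}-w_i}{2}\Big),\\
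A=-\nabla^2_{S^{f-1}}+\frac{(f-1)(f-3)}4,\qquad 2B=A-\tfrac12M^{ab}M^{ab}-\frac{d^2-1}{4}-C.
\end{gathered}\tag{2.7}$$

Here $C$ is the quadratic conformal Casimir, which we compute in Section 3. This form of $A$, and the vectors $-2e_i$, were found in [9].

The generators $\partial^+,\partial^a,J^{+a},J^{+-},J^{ab},D$ and $K^+$ match directly from (2.4) and (2.5). For $P^-$, the orthogonal splitting gives $\sum_iw_i^{-1}\vec\partial_i^{\,2}=\vec\partial_X^{\,2}+\nabla^2_{\mathbb R^f}$. Conjugating the radial Laplacian by $Z^{(f-1)/2}$ produces the stated $A$.

For $K^a$, put $\chi=\prod_i(p_i^+)^{-h}\psi$. On $\chi$ this generator is the vector field

$$K^ap_i^+=-x_i^ap_i^+,\qquad K^ax_i^b=x_i^ax_i^b-\tfrac12\delta^{ab}\vec x_i^{\,2}.$$

Introduce the null vectors

$$\pi_i=p_i^+\big(1,\vec x_i,\tfrac12\vec x_i^{\,2}\big),\qquad\sum_i\pi_i=P^+\big(1,\vec X,\tfrac12(\vec X^2+Z^2)\big).\tag{2.8}$$

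The action on each of them is linear: $K^a(\pi^+,\pi^b,\pi^\varepsilon)=(-\pi^a,-\delta^{ab}\pi^\varepsilon,0)$. The same formula therefore holds for their sum. With $\vec y_i=(\vec x_i-\vec X)/Z$, we obtain

$$\begin{gathered}
K^aP^+=-X^aP^+,\qquad K^aZ=X^aZ,\qquad K^aX^b=X^aX^b-\tfrac12\delta^{ab}X^IX^I,\\
K^aw_i=-Zw_iy_i^a,\qquad K^ay_i^b=y_i^aX^b-\delta^{ab}\vec X\cdot\vec y_i+Z\big(y_i^ay_i^b+\tfrac12\delta^{ab}(1-\vec y_i^{\,2})\big).
\end{gathered}$$

Since $e_i=w_i(\vec y_i,\frac12(\vec y_i^{\,2}-1))$, the second line says that $K^ae_i=X^JM^{aJ}e_i$. Moreover $\Psi=(P^+Z)^{kh}Z^{-(d-1)/2}\chi$, and $P^+Z$ is invariant. Passing to $\Psi$ thus adds $\frac{d-1}{2}X^a$, which completes $K^a$.

The generator $J^{-a}=[K^a,P^-]$ now takes the form (2.3), because $[M^{ab},A]=0$.

Finally, consider

$$C=D(D-d)+(J^{+-})^2-\{J^{+a},J^{-a}\}-\tfrac12J^{ab}J^{ab}-2K^+P^--2K^a\partial^a-2K^-\partial^+.\tag{2.9}$$

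It commutes with $\partial^+,J^{+a},K^+$, so it contains no derivatives in $P^+,\vec X,Z$. It commutes with $\partial^a,J^{+-},D$, so its coefficients do not depend on these variables either. Thus $C$ acts only on the internal coordinates.

When $A=M=B=0$, (2.3) describes a conformally coupled scalar, for which (2.9) equals $-(d^2-1)/4$. The part of the first six terms of (2.9) that involves $A$ or $M$ is

$$-\frac{X^IX^I}{2Z^2}A+2X^I\partial^JM^{IJ}-\frac{X^a}{Z}[M^{Za},A]+A-\tfrac12M^{ab}M^{ab}.$$

Solving (2.9) for $K^-$ then gives (2.3), with $B$ as in (2.7). This completes the matching.

## 3 The Internal Space

We now identify the space on which $M$, $A$ and $C$ act. The answer is the space of closed polygons of unit perimeter,

$$\Sigma=\Big\{e_1,\dots,e_k\in\mathbb R^{d-1}:\ \sum_ie_i=0,\ \sum_i|e_i|=1\Big\}\ \cong\ S^{(k-1)(d-1)-1}.\tag{3.1}$$

It carries the metric and weight

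$$g=\sum_i\frac{de_i\cdot de_i}{|e_i|}\bigg|_\Sigma,\qquad\rho=\prod_i|e_i|^{(d-3)/2}.\tag{3.2}$$

We will show that $d\sigma\propto\rho\,d\mathrm{vol}_g$ and that

$$C=\mathcal L-\tfrac12M^{IJ}M^{IJ}+kh(kh-d),\qquad\mathcal L=-\rho^{-1}\mathrm{div}_g(\rho\,\mathrm{grad}_g).\tag{3.3}$$

From (2.7) we have $|e_i|=\frac12(\vec\beta_i^{\,2}+w_i)$, so the constraints in (2.4) are those in (3.1). Conversely, $w_i=|e_i|-e_i^Z$ and $\beta_i^a=e_i^a/\sqrt{w_i}$. The variables $(w,\beta)$ therefore cover the dense open subset of $\Sigma$ on which no edge vanishes or points along the positive $Z$ axis. The perimeter is a norm on the vector space $\sum_ie_i=0$, and $\Sigma$ is its unit sphere. This proves the homeomorphism in (3.1).

The angles of [8] are valid local coordinates, but they do not define a product of three spheres. The first $k-1$ of them cover only the orthant $\sqrt{w_i}>0$. The others are polyspherical coordinates on the single sphere $S^{f-1}$. Nor is (3.1) an arbitrary compactification of this chart. We will see that the bulk modes span all polynomials in $(|e_i|,e_i)$, and this algebra of functions determines $\Sigma$.

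To identify the measure, use $d^{d-1}e/|e|=w^{h-1}dw\,d^m\beta$. This gives

$$d\sigma\propto\prod_i\frac{d^{d-1}e_i}{|e_i|}\;\delta^{d-1}\Big(\sum_ie_i\Big)\,\delta\Big(1-\sum_i|e_i|\Big),\tag{3.4}$$

which is massless $k$ body phase space.

Phase space appears because the vectors $\pi_i$ behave exactly like momenta. This is a version of the conformal map between a null plane and null infinity used in [18]. Recall that the momentum space realization of the free scalar consists of multiplication by $p^\mu$, the Lorentz vector fields, the operator $p\cdot\partial+h$, and

$$\mathcal K^\mu=2(p\cdot\partial+h)\partial^\mu-p^\mu\partial^2.\tag{3.5}$$

The last operator is tangent to the cone $p^2=0$. In the coordinates $(p^+,\vec p)$ one has $\mathcal K^+=-p^+\vec\partial_p^{\,2}$.

Now regard $\chi$ as a function of the $\pi_i$. For each constituent:

- $\partial^+,J^{+a},K^+$ are proportional to multiplication by the components of $\pi$;
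- $\partial^a,J^{ab},D,K^a$ are the Lorentz vector fields;
- $J^{+-}=\pi\cdot\partial+h$, and $P^-\propto\mathcal K^+$.

These operators generate the whole algebra. The two realizations therefore span the same complex Lie algebra of differential operators and have the same Casimir. For $k$ constituents it is

$$C=(V^0+kh)(V^0+kh-d)+C_{\rm Lorentz}-\Big(\sum_i\pi_i\Big)\cdot\Big(\sum_i\mathcal K_i\Big),\tag{3.6}$$

where $V^0$ is the total degree in the $\pi_i$.

Use the Cartesian components $\pi^0=\pi^\varepsilon+\frac12\pi^+$ and $\pi^Z=\pi^\varepsilon-\frac12\pi^+$. At $P^+=Z=1$, $\vec X=0$ we have $\pi_i=(|e_i|,e_i)$, and their sum is at rest. Write $\nabla_i=\partial/\partial e_i$. Then

$$V^0=\sum_ie_i\cdot\nabla_i,\qquad\mathcal K_i^0=-|e_i|\nabla_i^2,\qquad C_{\rm Lorentz}=V^IV^I-\tfrac12M^{IJ}M^{IJ},$$

where $V^I=\sum_i|e_i|\nabla_i^I$ are the boosts. So the first equation of (3.3) holds with

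$$\mathcal L=-\sum_i|e_i|\nabla_i^2+V^IV^I+V^0(V^0+2kh-d).\tag{3.7}$$

Since $C$ is internal, (3.7) may be applied to any extension of a function off $\Sigma$.

In the ambient metric $\sum_ide_i^2/|e_i|$, the fields $V^0$ and $V^I$ are the gradients of $\sum_i|e_i|$ and $\sum_ie_i^I$. The constraints make these gradients orthonormal along $\Sigma$. Two facts follow. First, (3.4) is proportional to $\rho\,d\mathrm{vol}_g$. Second, the leading part of (3.7) is that of $-\nabla_g^2$.

The operator (3.7) is also real, annihilates constants, and is formally symmetric for $d\sigma$ by (2.6). Two operators with these properties and the same leading part differ by a symmetric real vector field, which must vanish. This proves (3.3).

## 4 Harmonic Expansion

Our next task is to split $L^2(\Sigma)$ into finite dimensional spaces preserved by $M$, $A$ and $B$. Each such space is the spin space of a bulk field. We treat the $k$ constituents as distinguishable and impose the trace at the end.

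### Completeness and spectrum

A local operator with $k$ fields and $n$ derivatives is a polynomial $F$ of degree $n$ in null momenta $p_1,\dots,p_k$. It has dimension $\Delta=kh+n$, and it is primary when $\sum_i\mathcal K_i^\mu F=0$.

The description of primaries in [17] can be packaged in the generating function

$$\mathcal G(z,p)=\prod_i\sum_{r\ge0}\frac{(z_i\cdot p_i)^r}{r!\,(h)_r},\qquad z_i^2=0.\tag{4.1}$$

Equation (3.5) gives $\mathcal K_i^\mu\mathcal G=2z_i^\mu\mathcal G$. Each $(z\cdot p)^r$ is a nondegenerate pairing of traceless symmetric tensors. Hence the coefficients of $\mathcal G$, in any homogeneous basis of $\mathbb C[z]/(z_i^2,\sum_iz_i^\mu)$, form a basis of the primaries.

Split the primaries into irreducible Lorentz multiplets $W$ that are orthogonal in radial quantization. Let $\lambda=(\lambda_1,\lambda_2,\dots)$ be the highest weight of $W$. Restrict each polynomial to $\Sigma$ by setting $p_i=(|e_i|,e_i)$. Then

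$$L^2(\Sigma,d\sigma)=\bigoplus_WW|_\Sigma\qquad\text{(orthogonal sum)}.\tag{4.2}$$

To prove completeness, note that every operator is a sum of descendants. Every polynomial is therefore a sum of primaries multiplied by polynomials in $\sum_ip_i$. This total momentum is constant on $\Sigma$, so the restricted primaries span all polynomials on $\Sigma$. These are dense by the Stone–Weierstrass theorem.

To prove orthogonality, note that by (3.4) the integral $\int d\sigma\,\overline FF'$ is proportional to the Wightman two point function of the two operators at momentum $(1,0,\dots,0)$. This vanishes for orthogonal conformal multiplets.

By (3.6), $C$ acts on $W|_\Sigma$ as $\Delta(\Delta-d)+c_d(\lambda)$, where $c_d(\lambda)=\sum_r\lambda_r(\lambda_r+d-2r)$. On the $SO(d-1)$ representation $\mu\subset W|_\Sigma$, equation (3.3) gives the Kaluza–Klein spectrum

$$\mathcal L=n(n+2kh-d)+c_d(\lambda)-c_{d-1}(\mu).\tag{4.3}$$

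In particular $\mathcal L$ is essentially self-adjoint on polynomials. This specifies the boundary condition where an edge shrinks to zero.

For $k=2$ we have $\Sigma=S^{d-2}$ and one multiplet at each level $l$, the spin $l$ current. Its restriction is orthogonal to all polynomials of lower degree, so it consists of the spherical harmonics of degree $l$. This is the content of a massless field. For $k\ge3$, Appendix A shows that restriction is injective on $W$. All components of the $SO(d)$ representation $\lambda$ survive, as a massive field requires.

### The mode functions

It remains to show that $A$ preserves $W|_\Sigma$, and to diagonalize it there. In the coordinates $(p_i^+,\vec p_i)$, consider the Lorentz generators

$$H=-\sum_ip_i^+\frac{\partial}{\partial p_i^+},\qquad E_a=\sum_ip_i^+\frac{\partial}{\partial p_i^a},\qquad E^2=E_aE_a.\tag{4.4}$$

The eigenvalues $j$ of $H$ on $W$ run from $-\lambda_1$ to $\lambda_1$, and $E_a$ lowers $j$ by one. Separate the total transverse momentum by writing

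$$\vec p_i=w_i\vec P+\sqrt{w_i}\,\vec\kappa_i,\qquad\sum_i\sqrt{w_i}\,\vec\kappa_i=0,\qquad\kappa\in\mathbb R^f.\tag{4.5}$$

For $F\in W$ with $HF=jF$, let $\widehat F(w,\kappa)$ be its value at $P^+=1$, $\vec P=0$. This is a homogeneous polynomial in $\kappa$ of degree $\ell=n+j$, and $\widehat F(w,\beta)=F|_\Sigma$.

In these variables $E_a=P^+\partial/\partial P^a$ and $\sum_i\mathcal K_i^+=-P^+(\vec\partial_P^{\,2}+\nabla_\kappa^2)$. The primary condition therefore implies

$$\nabla_\kappa^2\widehat F=-\widehat{E^2F}.\tag{4.6}$$

This identity is the key step, since it turns a differential operator into a finite matrix on $W$. Writing $\nabla_\kappa^2$ in polar coordinates gives, on $\Sigma$,

$$\big(A+\tfrac14\big)\widehat F=\nu^2\widehat F+\widehat{E^2F},\qquad\nu=\ell+\frac f2-1=\Delta-\frac d2+j.\tag{4.7}$$

Thus $A$ preserves $W|_\Sigma$. So do $M$ and $C$, and hence so does $B$.

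The eigenfunctions are

$$\boxed{\;Y_F(w,\kappa)=\sum_{r=0}^{\lfloor\ell/2\rfloor}\frac{|\kappa|^{2r}\,\widehat{(E^2)^rF}}{4^r\,r!\,(\nu-1)(\nu-2)\cdots(\nu-r)}\;}\tag{4.8}$$

evaluated at $\kappa=\beta$. The denominators are positive, since $\nu-r\ge f/2$ for $1\le r\le\ell/2$.

To verify this, let $u$ be homogeneous of degree $\ell-2r$. Then

$$\nabla_\kappa^2\big(|\kappa|^{2r}u\big)=4r(\nu-r)|\kappa|^{2r-2}u+|\kappa|^{2r}\nabla_\kappa^2u.$$

With (4.6), successive terms in $\nabla_\kappa^2Y_F$ cancel. So $Y_F$ is harmonic of degree $\ell$, and $AY_F=(\nu^2-\frac14)Y_F$. The passage from $\widehat F$ to $Y_F$ is triangular in $j$ with unit diagonal, so the $Y_F$ span $W|_\Sigma$. No assumption was made about the shape of $\lambda$.

### The trace and two examples

Permuting the constituents fixes $P^+,\vec X,Z$ and permutes the edges. For the gauge group $U(N)$, Wick's theorem shows that $\langle TT^\dagger\rangle$ is the kernel of

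$$\Omega_N=\sum_{\tau\in S_k}N^{\#(\gamma^{-1}\tau^{-1}\gamma\tau)-k}\,\tau,\tag{4.9}$$

where $\gamma=(12\cdots k)$ and $\#$ counts cycles. This operator is hermitian and commutes with the conformal algebra, so we may choose each $W$ inside one of its eigenspaces. At any $N$, the fields that are present are those with nonzero eigenvalue. At $N=\infty$ they are exactly the cyclically invariant modes, which are the functions on $\Sigma/\mathbb Z_k$.

As a first example take $F^\mu=\sum_ic_ip_i^\mu$ with $\sum_ic_i=0$. Since $E^2\varepsilon_i=mp_i^+$, the modes are

$$\sum_ic_iw_i,\qquad\sum_ic_i\sqrt{w_i}\,\beta_i^a,\qquad\frac12\sum_ic_i\Big(\vec\beta_i^{\,2}+\frac{w_i}{k-1}\Big).$$

For $d=4$, $k=3$ they have $\nu=1,2,3$. Put $\phi_Z=\sum_ic_ie_i^Z$ and $\phi=\sqrt3\sum_ic_i|e_i|$. Then (4.7) reads

$$A\phi_Z=2\sqrt3\,\phi+\tfrac{11}4\phi_Z,\qquad A\phi=2\sqrt3\,\phi_Z+\tfrac{27}4\phi.$$

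These are the coupled equations for the massive vector posed in [8], which we have now solved. The multiplet is not cyclically invariant, so it occurs only when there is more than one matrix.

As a second example, $F=p_1\wedge p_2+p_2\wedge p_3+p_3\wedge p_1$ is a cyclically invariant primary. Its spatial components on $\Sigma$ measure the oriented area of the triangle. The trilocal of a single matrix thus contains a massive two form. For $d\ge4$, an expansion in symmetric tensors alone would be incomplete.

## 5 Boundary Dictionary

We now express each bulk component in terms of its primary, at all values of $Z$. Define

$$\mathcal O[F]=\int\prod_i\frac{dp_i^+d^mp_i}{p_i^+}\,\overline{F}\,T\,e^{i\sum_ip_i\cdot X},\qquad\Phi_F=\int\frac{dP^+}{P^+}e^{iP^+X^-}\int_\Sigma d\sigma\,\overline{Y_F}\,\Psi.\tag{5.1}$$

For polynomial $F$, the operator $\mathcal O[F]$ is the part of a local single trace operator that contains only annihilation operators. Let $q^2=\Box$, $P^+=-i\partial/\partial X^-$ and $P^a=-i\partial/\partial X^a$ act on it. For $F\in W$ of weight $j$, the dictionary is

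$$\boxed{\;\Phi_F=(2\pi)^{f/2}\,i^\ell\,\sqrt Z\;\frac{J_\nu(qZ)}{q^\nu}\;\mathcal O[Y_F]\;}\tag{5.2}$$

where

$$\mathcal O[Y_F]=\sum_{2r+t\le j+\lambda_1}\frac{(-1)^t\,q^{2r}\,(P^+)^{j-2r-t}\,P^{a_1}\cdots P^{a_t}}{4^r\,r!\,t!\,(\nu-1)\cdots(\nu-r)}\;\mathcal O\big[E_{a_1}\cdots E_{a_t}(E^2)^rF\big].\tag{5.3}$$

To derive (5.2), insert (2.4) and (4.5) into (2.2). We have

$$\sum_i\vec p_i\cdot\vec x_i=\vec P\cdot\vec X+Z\,\kappa\cdot\beta,\qquad\prod_id^mp_i=\prod_iw_i^h\;d^mP\,d^f\kappa.$$

Also $|\kappa|^2=2P^+\sum_i\varepsilon_i-\vec P^2=q^2$. The Jacobian cancels the factor $\prod_iw_i^{-h}$ in (2.5).

The $\beta$ integral is done with the Funk–Hecke formula. For a harmonic polynomial $Y$ on $\mathbb R^f$, homogeneous of degree $\ell$, it states that

$$\int d\Omega(\beta)\,e^{iZ\kappa\cdot\beta}\,Y(\beta)=(2\pi)^{f/2}i^\ell Z^{1-f/2}\frac{J_\nu(|\kappa|Z)}{|\kappa|^\nu}Y(\kappa),\qquad\nu=\ell+\frac f2-1.$$

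The remaining measure is $\frac{dP^+}{P^+}\prod_iw_i^{h-1}d^{k-1}w\,d^mP\,d^f\kappa$, which is the measure defining $\mathcal O$. This proves (5.2).

To derive (5.3), use Taylor's formula to move from $\vec P$ to $\vec P=0$, with $\partial/\partial P^a=E_a/P^+$. Since $F$ has degree $-j$ in $P^+$,

$$\widehat F=\sum_t\frac{(-1)^t}{t!}(P^+)^{j-t}P^{a_1}\cdots P^{a_t}E_{a_1}\cdots E_{a_t}F.$$

Apply this to each term of (4.8), noting that $(E^2)^rF$ has weight $j-2r$. The sum stops because $W$ has no weight below $-\lambda_1$. This proves (5.3).

Only the multiplet $W$ appears in (5.3), and the relation is triangular in $j$. The adjoints of the $\Phi_F$ therefore create the same states from the vacuum as the primary does. Hence the bulk field carries the irreducible representation $(\Delta,\lambda)$.

Near the boundary,

$$\Phi_F=\frac{(2\pi)^{f/2}\,i^\ell}{2^\nu\,\Gamma(\nu+1)}\,Z^{\nu+1/2}\big(\mathcal O[Y_F]+O(Z^2)\big).$$

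After multiplying (5.3) by $(P^+)^{\lambda_1}$, every coefficient is a polynomial in derivatives of degree exactly $j+\lambda_1$. We conclude:

> *For every $k$, $d$ and $\lambda$, the boundary value of $(P^+)^{\lambda_1}\Phi_F$ is a descendant of level $j+\lambda_1$ of the single primary $W$. For $j=-\lambda_1$ it is a component of the primary itself.*

We can now settle the conjecture in Appendix A of [8], which was checked there for $l=2$ and for $s=0$. Take $d=4$, $k=2$ and write $p^z=p^x+ip^y$. The operator $\mathcal O_{l,s}$ of that paper corresponds to

$$(P^+)^l\,P_l^s(w_1-w_2)\,\zeta^s,\qquad\zeta=\frac{p_2^+p_1^z-p_1^+p_2^z}{\sqrt{p_1^+p_2^+}}.$$

Here $\zeta$ is the complex coordinate on the $\kappa$ plane. The function $P_l^s\zeta^s$ is harmonic of degree $s$ in $\kappa$, and on $\Sigma=S^2$ it is a spherical harmonic of degree $l$. It is therefore a mode of the spin $l$ current $\mathcal J$, with $j=s-l$. So $\mathcal O_{l,s}$ is a descendant of level $s$, as conjectured.

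The only component of $\mathcal J$ with this weight and transverse spin has $l-s$ indices $+$ and $s$ indices $z$. It is annihilated by $E^2$, so (5.3) gives

$$\mathcal O_{l,s}\ \propto\ \sum_{t=0}^s(-1)^t\binom st(P^+)^{s-t}(P^z)^t\,\mathcal J^{\overbrace{\scriptstyle+\cdots+}^{l-s+t}\,\overbrace{\scriptstyle z\cdots z}^{s-t}}.\tag{5.4}$$

## 6 Spinning Constituents

In this section we allow each entry of the trace to be any unitary free conformal field [19], such as a fermion or a four dimensional gauge field. The matching of generators, the expansion (4.2), the modes (4.8) and the dictionary (5.2), (5.3) all continue to hold. We keep $h=(d-2)/2$.

Use the light front spin basis, with wave functions normalized as in (2.6) and transverse spin matrices $S^{ab}$. Spin enters the Poincaré generators only through $S^{ab}$ in $J^{ab}$ and $S^{ab}\partial^b/\partial^+$ in $J^{-a}$. The dilatation is unchanged.

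There is no spin term in $K^+$. Such a term would commute with $\partial^+,\partial^a,J^{+a}$, and so would be a matrix depending only on $p^+$. It would then commute with $D+J^{+-}$, whereas $[D+J^{+-},K^+]=2K^+$. It follows that $K^a=[K^+,J^{-a}]$ gains just the term $S^{ab}x^b$.

Section 2 therefore applies with the same $A$ and with

$$M^{ab}\to M^{ab}+\sum_iS_i^{ab},\qquad M^{aZ}\to M^{aZ}+\sum_iS_i^{ab}y_i^b.\tag{6.1}$$

Indeed, the derivation of $J^{-a}$ and $K^-$ used only that $M$ and $A$ are internal and that $[M^{ab},A]=0$.

The new term $S^{ab}x^b=S^{ab}\pi^b/\pi^+$ is also the spin term of a momentum space null rotation. The identification of the $\pi_i$ with momenta thus persists. The operator $C$ is again the momentum space Casimir, and $M^{IJ}$ rotates the polygon together with the spins on its edges.

In place of polynomials, use the form factors $F=\langle p_1,\dots,p_k|\mathcal O(0)|0\rangle$. They are sums of products of one particle form factors, multiplied by polynomials in the momenta, and they are homogeneous of degree $n=\Delta-kh$. Each one particle form factor is polynomial in $\vec p$, because $p^+\partial/\partial p^a$ is nilpotent on a finite Lorentz multiplet. The operators $H$, $E_a$ and $\mathcal K^+$ contain no spin terms. The derivations of (4.6)–(4.8), (5.2) and (5.3) therefore apply to each spin component.

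Orthogonality follows from the two point function as before. For completeness, let $u$ run over the products of one particle form factors. By homogeneity and rotation covariance, these are bounded on $\Sigma$ and span the spin space wherever no edge vanishes. If a wave function $\Psi$ is orthogonal to all form factors, then each $u^\dagger\Psi$ is orthogonal to all polynomials. Hence $\Psi=0$.

The permutations in (4.9) now also act on species and spin labels, with signs for fermions. This gives the reduction for every single trace multiplet of length $k\ge2$ in free $\mathcal N=4$ super Yang–Mills theory. For instance, the square of the self-dual field strength has form factor proportional to $\zeta^2$. Its mode has $\nu=2$, as expected for a massless scalar in AdS$_5$.

## 7 Discussion and Conclusions

The $k$-local collective field is a field on AdS$_{d+1}\times\Sigma$. By (2.8), the bulk coordinates encode the sum of $k$ null vectors, and $\Sigma$ describes the ways of dividing that sum into $k$ parts. This explains why a harmonic expansion organizes the primaries, which was raised as a question in [8]. Restriction to $\Sigma$ freezes the total momentum and so removes the descendants.

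The identity (4.6) then solves the mode problem for all Lorentz representations at once. Inserting (5.2) into the expansion of $\Psi$ in orthonormal modes gives the positive frequency, equal $x^+$ operator product expansion of $k$ fields. The descendants of each primary are summed into finitely many Bessel functions.

Our results concern free boundary theories and linearized bulk fields. The dictionary holds at every $N$, with (4.9) supplying the norms and the null single trace modes. We have not derived the $1/N$ vertices, which involve overlaps between one polygon and several, and we have not constructed the map at nonzero coupling. The complete set of modes found here provides a basis in which to study both problems.

## Appendix A: Norms of the modes

In this appendix we take scalar constituents and $k\ge3$, and compute the inner product of $L^2(\Sigma)$ on a multiplet $W$. The recursion is of the type used to find the spectra of intertwining operators in [20].

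Let $(\,,)$ be the positive inner product on $W$ for which the rotations $M^{IJ}$ are antihermitian and the boosts $V^I$ are hermitian. The restriction of $\lambda$ to $SO(d-1)$ is multiplicity free. Hence $\int d\sigma\,|F|^2=g_\mu(F,F)$ on each component $\mu$. We will show that

$$g_\mu=g_W\prod_{r=1}^{\lfloor(d-1)/2\rfloor}\Gamma(\Delta+\mu_r-r)\,\Gamma(\Delta-d+1-\mu_r+r),\tag{A.1}$$

where $g_W>0$ reflects the normalization of the primary.

In Cartesian components $H=V^Z$ and $E_a=V^a+M^{aZ}$. By (4.7), the operator

$$\big(\Delta-\tfrac d2+V^Z\big)^2+\sum_a\big(V^a+M^{aZ}\big)^2$$

is symmetric for $d\sigma$. So is its image under a rotation that reverses the $Z$ axis. Half their difference is

$$(2\Delta-d)V^Z+\{V^a,M^{aZ}\}=(2\Delta-d)V^Z-[c,V^Z],\qquad c=-\tfrac12M^{IJ}M^{IJ}.$$

A vector operator connects $\mu$ only to itself, or to a weight in which one entry is shifted by one. Let $\mu'$ be obtained by raising $\mu_r$, so that $c$ increases by $2\mu_r+d-2r$. Whenever $V^Z$ connects $\mu$ and $\mu'$, symmetry of the last operator gives

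$$(\Delta-d-\mu_r+r)\,g_{\mu'}=(\Delta+\mu_r-r)\,g_\mu.\tag{A.2}$$

Since $W$ is irreducible, these steps link all of its components.

We have $|\mu_r|\le\lambda_r$. We also have $n\ge r\lambda_r$, because $W$ is built from $n$ vectors. Every argument of a Gamma function in (A.1) is therefore at least

$$\Delta-d+1-\lambda_r+r\ \ge\ (k-2)h+(r-1)(\lambda_r+1)\ >\ 0.$$

So (A.1) is the unique solution of (A.2), up to the constant $g_W$.

If $g_W$ were zero, all of $W$ would vanish on $\Sigma$. By Lorentz covariance and homogeneity it would then vanish for every timelike total momentum, which is impossible. Thus every $g_\mu$ is positive, and restriction to $\Sigma$ is injective.

For the vector with $\Delta=d=4$, (A.2) gives $g_1/g_0=3$. This accounts for the factor $\sqrt3$ in Section 4.
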